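\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage{a4}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ZU}{\mathcal{Z}(\mathcal{U}(\mathbb{Z}G))}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Cen}{\operatorname{Cen}}

\begin{document}
\baselineskip 18pt
\title{\bf Short proofs for generalized strongly monomial groups and their central units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bakshi and Kaur introduced generalized strongly monomial groups and exhibited many families of them. For such a group $G$, they described the simple components of $\Q G$ and constructed, from generalized Bass units, a subgroup of finite index in the group of central units of $\Z G$. In this paper, short proofs of these three theorems are given. The theorem on central units is reduced to one identity, which writes a power of any central unit explicitly as a product of the required kind. The structure of the simple components is not used for it, and the least center property assumed in the original statement plays no role.
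\end{abstract}
{\bf Keywords} : rational group algebra, simple component, generalized strongly monomial group, central unit, generalized Bass unit.\vspace{.25cm}\\
{\bf MSC2000 :} 16S34, 16S35, 16U60, 20C05

\section{Introduction}
All groups in this paper are finite. Olivieri, del R\'{\i}o and Sim\'on \cite{OdRS} showed how to read the simple components of the rational group algebra $\Q G$ from pairs of subgroups when $G$ is strongly monomial. For the same groups, Jespers, Olteanu, del R\'{\i}o and Van Gelder (\cite{JOdRVG}, Theorem 5.1) proved that the group generated by generalized Bass units contains a subgroup of finite index in $\ZU$, the group of central units of $\Z G$. Bakshi and Kaur \cite{BK2} carried both results over to generalized strongly monomial groups and showed that these groups are plentiful. We give new proofs of their three principal results, Theorems 1, 3 and 4 of \cite{BK2}. The statements are known, and our contribution lies in the proofs, above all in that of the last one.

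In section 2, we show that Huppert's class $\mathcal{C}$ and eleven further families consist of generalized strongly monomial groups (Theorem \ref{t1}). The plan, repeated use of the Clifford correspondence, is that of \cite{BK1,BK2}. The key step (Proposition \ref{p1}) was proved in \cite{BK2} for linear characters by a computation with character sums, and the general case is contained in the proof of Proposition 2 of \cite{BK3}. We derive it in a few lines from the fact that Galois conjugate characters have the same inertia group. To identify the groups in families (ii)--(v), we quote the same results from group theory as \cite{BK2}.

In section 3, we obtain the simple components (Theorem \ref{t2}). This is the standard argument with matrix units, as in Proposition 3.4 of \cite{OdRS}, with the isomorphism and its inverse written down directly. A finer description of the components is given in \cite{BJ}.

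In section 4, we prove the main theorem, on central units (Theorem \ref{t3}). The proof in \cite{BK2} climbs a chain of subgroups. At every link it uses the crossed product structure to describe the center of a simple component, under a hypothesis called the least center property, and then shows that finiteness of the index survives the step. Bakshi and Kaur later verified that this hypothesis always holds (\cite{BK4}, Corollary 1), and they retained the earlier proof. We start instead at the top, with a central unit $w$ of $\Z G$, and consider
$$w[f]=1-f+wf$$
for idempotents $f$ which \emph{need not be central}. If $f$ is the idempotent of a Shoda pair $(H,K)$, then $w[f]$ already lies in $\Q H$, where the Bass--Milnor theorem applies to it. Multiplying conjugates of these elements gives back a power of $w$. Thus no center has to be computed, no index has to be followed along the chain, and section 3 is not needed. The use of $w[f]$ for central $f$, of products of conjugates and of the Bass--Milnor theorem comes from \cite{JOdRVG} and \cite{BK2}.

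\section{Generalized strongly monomial groups}
We use the character theoretic notation of \cite{I} and write $\alpha^{g}=g^{-1}\alpha g$. For $S\leq G$, put $\widehat{S}=|S|^{-1}\sum_{s\in S}s$. For $\psi\in\Irr(S)$, let $e(\psi)$ be the corresponding primitive central idempotent of $\C S$. The sum $e_{\Q}(\psi)$ of its distinct Galois conjugates is a primitive central idempotent of $\Q S$. If $\lambda$ is a linear character of $H\leq G$ with kernel $K$, then $e_{\Q}(\lambda)$ depends only on $(H,K)$ and is denoted by $\varepsilon(H,K)$. The pair $(H,K)$ is a \textit{Shoda pair} of $G$ if $\lambda^{G}$ is irreducible.

The following notions are from \cite{BK2}. A character $\psi\in\Irr(S)$ is a \textit{strong inductive source} of $G$ if $\psi^{G}$ is irreducible, $S\unlhd\Cen_{G}(e_{\Q}(\psi))$, and distinct $G$-conjugates of $e_{\Q}(\psi)$ are orthogonal. A Shoda pair $(H,K)$ is a \textit{generalized strong Shoda pair} if it has a \textit{strong inductive chain}, that is, a chain
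$$H=H_{0}\leq H_{1}\leq\cdots\leq H_{n}=G$$
in which each $\lambda^{H_{i}}$, $i<n$, is a strong inductive source of $H_{i+1}$. In this case the character $\lambda^{G}$ is called \textit{generalized strongly monomial}, and so is the group $G$ if all its irreducible characters are. A set of generalized strong Shoda pairs of such a group is \textit{complete and irredundant} if $e_{\Q}(\lambda^{G})$ runs exactly once through the primitive central idempotents of $\Q G$.

Two remarks will be used freely. If a generalized strongly monomial character $\psi$ of $S$ is a strong inductive source of $G$, then $\psi^{G}$ is generalized strongly monomial: append $G$ to the chain. If $S\unlhd G$ and $\psi^{G}$ is irreducible, then $\psi$ is a strong inductive source, since the conjugates of $e_{\Q}(\psi)$ are primitive central idempotents of $\Q S$.

Let $\mathcal{C}$ be the class of groups in which every non abelian subquotient has a non central abelian normal subgroup.

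\begin{theorem}\label{t1}
Every group in $\mathcal{C}$ is generalized strongly monomial. So is every group in the following families:
\begin{description}
\item[(i)] Frobenius groups which are monomial;
\item[(ii)] Camina groups, i.e., groups with $1<G'<G$ in which each conjugacy class outside $G'$ is a coset of $G'$;
\item[(iii)] groups in which all zeros of irreducible characters have the same prime order $p$;
\item[(iv)] solvable groups in which non linear irreducible characters of equal degree are Galois conjugate, for instance because their degrees are distinct;
\item[(v)] monomial groups in which each non linear irreducible character is induced from an abelian subgroup;
\item[(vi)] monomial groups with at most one irreducible character degree greater than $1$;
\item[(vii)] monomial groups of odd order in which each degree greater than $1$ that occurs belongs to exactly two irreducible characters;
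\item[(viii)] solvable groups in which every element has prime power order;
\item[(ix)] the class $\mathcal{A}$ of solvable groups whose Sylow subgroups are abelian;
\item[(x)] $\mathcal{A}$-by-supersolvable groups, which include the abelian-by-supersolvable ones;
\item[(xi)] solvable groups $G$ such that, for every prime $p$ and every $A\leq G$, the group $O^{p}(A)$ has no central chief factor of order $p$.
\end{description}
\end{theorem}

The proof rests on the following proposition.

\begin{prop}\label{p1}
Let $N\unlhd G$, $\varphi\in\Irr(N)$ and $S=I_{G}(\varphi)$. Every $\psi\in\Irr(S)$ lying over $\varphi$ is a strong inductive source of $G$.
\end{prop}
{\bf Proof.} By the Clifford correspondence (\cite{I}, Theorem 6.11), $\psi^{G}$ is irreducible. Put $f=e_{\Q}(\psi)$ and $d=e_{\Q}(\varphi)$. As $\psi_{N}$ is a multiple of $\varphi$, the element $d$ acts as the identity in the representations affording $\psi$ and its Galois conjugates. Hence $f=fd=df$.

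Suppose that $ff^{g}\neq0$. Then $dd^{g}\neq0$, so $\varphi^{g}$ is Galois conjugate to $\varphi$ and has the same inertia group. This means that $S^{g}=S$. Now $f$ and $f^{g}$ are non orthogonal primitive central idempotents of $\Q S$, whence $f=f^{g}$. Thus distinct conjugates of $f$ are orthogonal, and every $g$ centralizing $f$ normalizes $S$. $~\Box$
\vspace{.25cm}

\noindent{\bf Proof of Theorem \ref{t1}.} We show by induction on $\chi(1)$ that
\begin{equation}\label{e1}
\chi\in\Irr(G)\mbox{ is generalized strongly monomial if }G/\ker\chi\in\mathcal{C}.
\end{equation}
This is clear for linear $\chi$. Otherwise, choose a non central abelian normal subgroup $N/\ker\chi$ of $G/\ker\chi$ and an irreducible constituent $\varphi$ of $\chi_{N}$. Then $\varphi$ is linear. It is not $G$-invariant, for otherwise $N$ would act by scalars and be central modulo $\ker\chi$. So $\chi=\psi^{G}$ for an irreducible character $\psi$ of $S=I_{G}(\varphi)\neq G$ lying over $\varphi$. Since $\ker\chi\leq\ker\psi$, we have $S/\ker\psi\in\mathcal{C}$. Induction and Proposition \ref{p1} give (\ref{e1}), and with it the first assertion. We turn to the families.
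\vspace{.2cm}

\noindent(viii)--(xi) These families lie in $\mathcal{C}$. This is known (see \cite{BK1}, Proposition 1, which uses results of Huppert and How, and \cite{BK2}), but it is quickly checked. Each family is closed under subgroups and quotients. So it suffices to rule out a non abelian member $G$ whose abelian normal subgroups are all central. For such a group, $G/\mathcal{Z}(G)$ is not supersolvable, because the preimage of a non trivial cyclic normal subgroup would be abelian, normal and non central.

In (viii), a minimal normal subgroup is abelian, hence central, and this forces $G$ to be a $p$-group. In (ix) and (x), let $N\in\mathcal{A}$ be normal with $G/N$ supersolvable. The Fitting subgroup of $N$ is abelian, hence central in $G$, and it contains its centralizer in $N$. So $N\leq\mathcal{Z}(G)$. In both cases $G/\mathcal{Z}(G)$ is supersolvable, a contradiction. In (xi), as $G$ is not nilpotent, $\bigcap_{p}O^{p}(G)$ contains a minimal normal subgroup of $G$. It is central, so it has prime order $p$ and is a central chief factor of $O^{p}(G)$, again a contradiction.
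\vspace{.2cm}

\noindent(i) Let $G$ be a Frobenius group with kernel $N$ and complement $L$. Then $N$ is nilpotent, and the Sylow subgroups of $L$ are cyclic or generalized quaternion (\cite{H}, V.8.7). An irreducible character of $G$ either has $N$ in its kernel or is induced from $N$ (\cite{I}, Theorem 6.34). Characters of the second kind are generalized strongly monomial, since $N$ is normal and lies in $\mathcal{C}$. By (\ref{e1}), so are those of the first kind, provided that $L\in\mathcal{C}$.

Now let $G$ be monomial. Then $L$ is monomial, hence solvable. As $O_{2'}(L)\in\mathcal{A}$, it suffices by (x) to show that $X=L/O_{2'}(L)$ is a $2$-group. The subgroup $P=O_{2}(X)$ contains its centralizer, and $\operatorname{Aut}(P)$ is a $2$-group unless $P\cong Q_{8}$. So if $X$ is not a $2$-group, then $P\cong Q_{8}$, $[X:P]\in\{3,6\}$ and $P\leq X'$. The irreducible character of $P$ of degree $2$ is invariant, and it extends to $X$ because $X/P$ has cyclic Sylow subgroups (\cite{I}, Corollaries 11.22 and 11.31). Being monomial, an extension is induced from a subgroup of index $2$. That subgroup contains $P$, so the extension is reducible on $P$, which is absurd.
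\vspace{.2cm}

\noindent(ii), (iv) A non abelian group in either family is a $p$-group or a Frobenius group whose complement is cyclic or $Q_{8}$. For (ii) see \cite{DS,IL}, and for (iv) see Theorem A of \cite{DY}. Apply (x) or the first paragraph of (i).
\vspace{.2cm}

\noindent(iii) By Theorem B of \cite{BDS}, a non abelian group of this kind is a $p$-group or has the form $E\times F$, with $E$ an elementary abelian $p$-group and $F$ a Frobenius group with complement of order $p$. In the latter case, let $N$ be the kernel of $F$. Every non linear irreducible character is then induced from the nilpotent normal subgroup $E\times N$.
\vspace{.2cm}

\noindent(v) An abelian subgroup from which an irreducible character is induced is subnormal (\cite{R}, Theorem A), and a subnormal series is a strong inductive chain.
\vspace{.2cm}

\noindent(vi) The derived length of a monomial group is at most the number of its irreducible character degrees (\cite{I}, Theorem 5.12). So $G$ is metabelian and (x) applies.
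\vspace{.2cm}

\noindent(vii) In a group of odd order, only the principal irreducible character is real. So the two characters of each degree are complex conjugate and (iv) applies. $~\Box$
\vspace{.25cm}

The next lemma is the only fact from this section that is needed later. It is the second assertion of Lemma 3 of \cite{BK2}, with a direct proof.

\begin{lemma}\label{l1}
If $\psi$ is a strong inductive source of $G$, then $e_{\Q}(\psi^{G})$ is the sum of the distinct $G$-conjugates of $e_{\Q}(\psi)$.
\end{lemma}
{\bf Proof.} The module $\C Ge(\psi)$ affords $\psi(1)\psi^{G}$, so $e(\psi)\in\C Ge(\psi^{G})$. Summing over Galois conjugates, we see that $e_{\Q}(\psi)$ lies in the simple algebra $\Q Ge_{\Q}(\psi^{G})$. The sum of its distinct conjugates is a non zero central idempotent of this algebra, and hence is its identity. $~\Box$

\section{Simple components}
Let $\psi\in\Irr(S)$ be a strong inductive source of $G$, and put $f=e_{\Q}(\psi)$ and $C=\Cen_{G}(f)$. Choose representatives $\overline{x}\in C$ for $x\in C/S$. Then $\Q Cf=\bigoplus_{x}\Q Sf\,\overline{x}$, and for $r,s\in\Q Sf$,
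$$(r\overline{x})(s\overline{y})=r\,\sigma_{x}(s)\,\tau(x,y)\,\overline{xy},\qquad\sigma_{x}(s)=\overline{x}s\overline{x}^{-1},\quad\tau(x,y)=\overline{x}\,\overline{y}\,\overline{xy}^{-1}f.$$
In other words, $\Q Cf$ is the crossed product $\Q Sf\ast^{\sigma}_{\tau}C/S$.

\begin{prop}\label{p2}
With this notation, $\Q Ge_{\Q}(\psi^{G})\cong M_{k}(\Q Sf\ast^{\sigma}_{\tau}C/S)$, where $k=[G:C]$.
\end{prop}
{\bf Proof.} For $g\notin C$ we have $fgf=gf^{g}f=0$, so $f\Q Gf=\Q Cf$. Let $t_{1},\dots,t_{k}$ be a right transversal of $C$ in $G$. Let $a$ be the row with entries $t_{i}^{-1}f$ and $b$ the column with entries $ft_{i}$. Then $ba=fI_{k}$, and $ab=e_{\Q}(\psi^{G})$ by Lemma \ref{l1}. Therefore $\alpha\mapsto b\alpha a$ and $X\mapsto aXb$ are mutually inverse ring homomorphisms between $\Q Ge_{\Q}(\psi^{G})$ and $M_{k}(\Q Cf)$. $~\Box$
\vspace{.25cm}

Given a generalized strong Shoda pair $(H,K)$ and a strong inductive chain $\mathcal{N}:H=H_{0}\leq\cdots\leq H_{n}=G$, we write from now on
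$$f_{i}=e_{\Q}(\lambda^{H_{i}}),\qquad C_{i}=\Cen_{H_{i+1}}(f_{i}).$$
Applying Proposition \ref{p2} to each link of the chain proves the following.

\begin{theorem}\label{t2}
Put $R_{0}=\Q H\varepsilon(H,K)$ and
$$R_{i+1}=M_{[H_{i+1}:C_{i}]}\big(R_{i}\ast^{\sigma_{i}}_{\tau_{i}}C_{i}/H_{i}\big),\qquad0\leq i<n,$$
where $\sigma_{i}$ and $\tau_{i}$ are the action and twisting defined above for $\lambda^{H_{i}}$, transported to $R_{i}$. Then $\Q H_{i}f_{i}\cong R_{i}$ for all $i$. In particular, $\Q Ge_{\Q}(\lambda^{G})\cong R_{n}$.
\end{theorem}

\section{Central units of $\Z G$}
We need three classical facts (see \cite{JdR}).
\begin{description}
\item[(F1)] $\ZU$ is a finitely generated abelian group.
\item[(F2)] If $\Lambda$ and $\Gamma$ are $\Z$-orders in the same finite dimensional semisimple $\Q$-algebra, then every unit of $\Lambda$ has a positive power in $\U(\Gamma)$.
\item[(F3)] (Bass--Milnor \cite{B}) If $X$ is a finite abelian group, then the \textit{Bass units}
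$$u_{k,m}(x)=(1+x+\cdots+x^{k-1})^{m}+\frac{1-k^{m}}{|x|}(1+x+\cdots+x^{|x|-1}),$$
where $x\in X$, $k,m\geq1$ and $k^{m}\equiv1\bmod|x|$, generate a subgroup of finite index in $\U(\Z X)$.
\end{description}

Let $M\unlhd H\leq G$, $h\in H$ and $b=1-\widehat{M}+u_{k,m}(h)\widehat{M}$. By (F2), there is a least $n_{b}\geq1$ with $b^{n_{b}}\in\U(\Z H)$. The elements $b^{n_{b}}$ are the \textit{generalized Bass units}. As in Theorem 5.1 of \cite{JOdRVG} and Theorem 4 of \cite{BK2}, those coming from subgroups $H$ count as generalized Bass units of $\Z G$, so that the set of all of them is closed under conjugation. Let $A_{H}$ be the group generated by those with $h\in H$ and $M=H'$. It consists of central units of $\Z H$. For a Shoda pair $(H,K)$ with $\varepsilon=\varepsilon(H,K)$, put
$$B_{(H,K)}=A_{H}\cap\U\big(\Z(1-\varepsilon)+\Z H\varepsilon\big).$$
The ring $\Z(1-\varepsilon)+\Z H\varepsilon$ is commutative, since $H/K$ is cyclic.

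Let $\mathcal{N}$ be a strong inductive chain for $(H,K)$ and $T_{i}$ a right transversal of $C_{i}$ in $H_{i+1}$. For $u\in B_{(H,K)}$, Bakshi and Kaur define $z^{\mathcal{N}}(u)=z_{n}(u)$ by
$$z_{0}(u)=u,\qquad z_{i+1}(u)=\prod_{t\in T_{i}}\Big(\prod_{c\in C_{i}}z_{i}(u)^{c}\Big)^{t}.$$

\begin{theorem}\label{t3}
Let $G$ be generalized strongly monomial and let $\mathcal{S}$ be a complete and irredundant set of generalized strong Shoda pairs of $G$. For each $P\in\mathcal{S}$, fix any strong inductive chain $\mathcal{N}_{P}$. Then
$$U=\Big\{\prod_{P\in\mathcal{S}}z^{\mathcal{N}_{P}}(u_{P})~\Big|~u_{P}\in B_{P}\Big\}$$
is a subgroup of finite index in $\ZU$, and it lies in the group generated by the generalized Bass units of $\Z G$.
\end{theorem}

Two lemmas are needed. The first one shows that the construction makes sense.

\begin{lemma}\label{l2}
The map $z^{\mathcal{N}}$ is a homomorphism from $B_{(H,K)}$ to $\ZU$, and $z_{i+1}(u)=\prod_{g\in H_{i+1}}z_{i}(u)^{g}$, with the factors in any order.
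\end{lemma}
{\bf Proof.} Let $D_{i}$ be the group of central units of $\Z H_{i}$ of the form $\pm1+x$ with $x\in\mathcal{Z}(\Q H_{i})f_{i}$. Then $B_{(H,K)}\leq D_{0}$. If $x,y\in\mathcal{Z}(\Q H_{i})f_{i}$ and $g\in H_{i+1}$, then $x$ and $y^{g}$ commute: both are central in $\Q H_{i}$ when $g\in C_{i}$, and $xy^{g}=0=y^{g}x$ otherwise. So the $H_{i+1}$-conjugates of the elements of $D_{i}$ all commute with one another. Hence $v\mapsto\prod_{g\in H_{i+1}}v^{g}$ is a homomorphism from $D_{i}$ to the central units of $\Z H_{i+1}$. Its image lies in $D_{i+1}$, because every $x^{g}$ lies in $\Q H_{i+1}f_{i+1}$ by Lemma \ref{l1}. The map $z^{\mathcal{N}}$ is the composite of these homomorphisms. $~\Box$
\vspace{.25cm}

For $w\in\ZU$ and any idempotent $f$ of $\Q G$, put $w[f]=1-f+wf$. Since $w$ is central,
\begin{equation}\label{e2}
w[f]^{m}=w^{m}[f],\qquad w[f]^{g}=w[f^{g}],\qquad w[f]\,w[f']=w[f+f']
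\end{equation}
for $m\in\Z$, $g\in G$ and orthogonal idempotents $f$, $f'$.

\begin{lemma}\label{l3}
Let $(H,K)$ be any Shoda pair of $G$, $\varepsilon=\varepsilon(H,K)$ and $w\in\ZU$. Then a positive power of $w[\varepsilon]$ lies in $B_{(H,K)}$.
\end{lemma}
{\bf Proof.} The module $\C Ge(\lambda)$ affords the irreducible character $\lambda^{G}$, so $w$ acts on it as a scalar. The same holds for the Galois conjugates of $\lambda$, and therefore $w\varepsilon\in\C H$. Write $w=w_{0}+w_{1}$, with $w_{0}\in\Z H$ and $w_{1}$ supported outside $H$. Then $w_{1}\varepsilon$ lies in $\C H$ and is supported outside $H$, so it is zero. Thus $w\varepsilon=w_{0}\varepsilon\in\Z H\varepsilon$. This applies to $w^{-1}$ as well, and so $u=w[\varepsilon]$ is a unit of $\Z(1-\varepsilon)+\Z H\varepsilon$.

It remains to find a power of $u$ in $A_{H}$. As $\varepsilon\widehat{H'}=\varepsilon$, the element $u$ acts as the identity on $1-\widehat{H'}$, and so does every element of $A_{H}$. Hence it suffices to compare their images in $\Q[H/H']\cong\Q H\widehat{H'}$. The image of $u$ is a unit of the order $\Z H(\widehat{H'}-\varepsilon)+\Z H\varepsilon$. By (F2) and (F3), it has a positive power in the group generated by the Bass units of $\Z[H/H']$.

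Each such Bass unit $u_{k,m}(hH')$ has a positive power in the image of $A_{H}$. Indeed, choose a positive $l\equiv k\bmod|hH'|$ prime to $|h|$, and $s\geq1$ with $l^{ms}\equiv1\bmod|h|$. Then $u_{l,ms}(h)$ maps to $u_{k,m}(hH')^{s}$, as one sees by evaluating linear characters. Since $\Q[H/H']$ is commutative, the lemma follows. $~\Box$
\vspace{.25cm}

\noindent{\bf Proof of Theorem \ref{t3}.} By Lemma \ref{l2}, $U$ is a subgroup of $\ZU$. Its elements are products of conjugates of generalized Bass units and of their inverses. By (F1), it remains to show that every $w\in\ZU$ has a positive power in $U$.

Consider one pair $P\in\mathcal{S}$ with its chain, and put $\varepsilon_{P}=f_{0}$, $e_{P}=f_{n}$ and $c_{P}=|C_{0}|\cdots|C_{n-1}|$. As $g$ runs through $H_{i+1}$, each conjugate of $f_{i}$ occurs $|C_{i}|$ times among the $f_{i}^{g}$. So Lemma \ref{l1} and (\ref{e2}) give, for every $v\in\ZU$,
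$$\prod_{g\in H_{i+1}}v[f_{i}]^{g}=v^{|C_{i}|}[f_{i+1}].$$
Consequently,
\begin{equation}\label{e3}
z^{\mathcal{N}_{P}}(v[\varepsilon_{P}])=v^{c_{P}}[e_{P}]\qquad\mbox{whenever }v[\varepsilon_{P}]\in B_{P}.
\end{equation}
By Lemma \ref{l3}, we may choose $m\geq1$ such that, for every $P\in\mathcal{S}$, $c_{P}$ divides $m$ and $u_{P}=w^{m/c_{P}}[\varepsilon_{P}]$ lies in $B_{P}$. The $e_{P}$ are orthogonal with sum $1$. Hence (\ref{e3}) and (\ref{e2}) yield
$$\prod_{P\in\mathcal{S}}z^{\mathcal{N}_{P}}(u_{P})=\prod_{P\in\mathcal{S}}w^{m}[e_{P}]=w^{m}.$$
Thus $w^{m}\in U$. $~\Box$

\end{document}
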